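\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\def\bX{{\bf X}} \def\bY{{\bf Y}} \def\bZ{{\bf Z}} \def\bS{{\bf S}}
\def\bW{{\bf W}} \def\bN{{\bf N}} \def\bD{{\bf D}}
\def\bx{{\bf x}} \def\by{{\bf y}} \def\bu{{\bf u}} \def\be{{\bf e}}
\def\bb{{\bf b}} \def\bg{{\bf g}} \def\bw{{\bf w}}
\def\bxi{\boldsymbol{\xi}}
\def\cC{\mathcal{C}} \def\cN{\mathcal{N}} \def\cU{\mathcal{U}}

\begin{document}
\title{Capacity of Gaussian Many-Access Channels to\\ Within a Constant Number of Bits per User}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

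\begin{abstract}
We study the Gaussian multiple-access channel with $\mu$ users per channel use and per-user probability of error $\epsilon$. We show that the largest payload equals, up to a bounded number of bits, the Shannon payload of a system in which a fraction $\epsilon$ of the users stays silent. The bound depends only on $\epsilon$ whenever the total signal-to-noise ratio is at least one, and the converse holds for arbitrary codes at every blocklength. This determines the minimum energy-per-bit for large payloads at every spectral efficiency, where the known converse was short by a factor $1-\epsilon$. We further show that users with $M$ messages can attain the single-user energy if, and only if, $\mu\le 1/(M-1)$. At the much larger densities where interference has been observed to be almost harmless, we determine its first-order cost to within a factor of two.
\end{abstract}

\section{Introduction}
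The minimum energy-per-bit of a channel is the least energy that must be spent on each reliably delivered bit. Its reciprocal is the capacity per unit-energy \cite{Verdu90}. On a multiple-access channel, it depends on how many users share the available channel uses. Suppose that the noise is Gaussian with unit variance, that there are $\mu$ users per channel use, and that each has energy $E$. The classical sum capacity then suggests a payload of
\begin{equation}\label{eq:C}
C(\mu,E):=\frac{\ln(1+\mu E)}{2\mu}
\end{equation}
nats per user. The coding theorem behind \eqref{eq:C}, however, concerns a fixed number of users with very long messages.

Chen \emph{et al.} \cite{CCG17} introduced the many-access channel, where the number of users grows with the blocklength $n$. Ravi and Koch showed that its capacity per unit-energy is zero above the order $n/\log n$ if the joint probability of error has to vanish \cite{RK19}, and at linear order if the per-user probability of error has to vanish \cite{RK22}. A positive user density thus requires a nonvanishing per-user error $\epsilon$. This is the setting proposed by Polyanskiy \cite{Pol17}, who asked for the tradeoff between $\mu$, $E$, $\epsilon$, and the number of messages $M$. Achievability bounds have been improved repeatedly \cite{Pol17,ZPT19,HRV22,Kow22}. To our knowledge, the converse for general codes has remained the pair of bounds used in \cite{Pol17,ZPT19}. One is the single-user bound \cite{PPV11}. The other is Fano's inequality,
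\begin{equation}\label{eq:fano}
(1-\epsilon)\ln M\le C(\mu,E)+H_b(\epsilon),
\end{equation}
where $H_b$ is the binary entropy. These bounds leave two questions open. First, at a fixed spectral efficiency and a fixed $\epsilon$, the gap between \eqref{eq:fano} and the achievable payload is proportional to the payload, so even the leading term was not determined. Second, the required energy is numerically almost constant in $\mu$ up to a threshold, an effect called perfect, or almost perfect, multi-user interference cancellation \cite{ZPT19,KP21}. It was not known up to which density this plateau is truly flat. For one-bit payloads, it is flat at least for $\mu\le1$ \cite{RK22}.

In this paper, we answer both questions. We prove that, for all $\mu$ and $E$, the largest payload satisfies
\begin{equation}\label{eq:main}
\ln M^*=C\bigl((1-\epsilon)\mu,E\bigr)+O\Bigl(1+\frac{1}{\mu E}\Bigr),
\end{equation}
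where the implied constant depends only on $\epsilon$. Thus, at a fixed spectral efficiency, it is nearly optimal to spend the error budget on silencing users, and the payload has neither a dispersion term nor a logarithmic term. We next prove that the plateau is flat precisely for $\mu\le1/(M-1)$, which is when every user can be given a private simplex code. This step relies on the recent resolution of the weak simplex conjecture \cite{Mul26,SYXI26}. Finally, we show that the plateau ends at densities of order $(\ln M)^{-3/2}$, and that on this scale every code suffers, to first order in the density, at least half of the interference penalty of random coding. This factor of two remains open. The constants in \eqref{eq:main} are explicit, but they are too large to improve the numerical bounds for payloads of about 100 bits.

The converse behind \eqref{eq:main} applies a sum-capacity bound to a subset of the users that is chosen after the messages are known. Fano's inequality has been applied before to subsets determined by signal amplitudes or fading gains \cite{RG13,KP21}. Our subset depends on the interference, so the selected codewords are no longer independent, and the main work lies in bounding the effect of this dependence.

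Section~\ref{sec:model} introduces the model and the notation. Sections~\ref{sec:conv} and~\ref{sec:ach} prove the converse and achievability parts of \eqref{eq:main}, respectively. Section~\ref{sec:low} treats the plateau. The lemmas are proved in the appendices.

\section{Problem Formulation and Preliminaries}\label{sec:model}
\subsection{Model and Definitions}
Each of $k$ users holds a message $W_i$. The messages $\bW=(W_1,\dots,W_k)$ are independent and uniform on $\{1,\dots,M\}$. User $i$ sends $\bX_i=\bx_i(W_i)\in\mathbb{R}^n$, and the receiver observes
\[
\bY=\sum_{i=1}^k\bX_i+\bZ,
\]
where $\bZ\sim\cN(0,I)$ is independent of $\bW$. Energy is thus measured in units of $N_0/2$.

\begin{definition}
An $(n,k,M,E,\epsilon)$-code consists of:
\begin{enumerate}
\item Codewords $\bx_i(w)\in\mathbb{R}^n$ with $\|\bx_i(w)\|^2\le E$ for all $i$ and $w$.
\item Estimates $\hat W_1,\dots,\hat W_k$, computed from $\bY$, with $P_e:=\frac1k\sum_{i}\Pr\{\hat W_i\ne W_i\}\le\epsilon$.
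\end{enumerate}
\end{definition}

\begin{definition}
For $\mu,E>0$, let $\epsilon^*(M,\mu,E)$ be the limit superior, as $n\to\infty$, of the smallest $P_e$ attainable with $k=\lceil\mu n\rceil$ users. The largest $M$ and the infimal $E$ for which $\epsilon^*(M,\mu,E)\le\epsilon$ are denoted by $M^*(\mu,E,\epsilon)$ and $E^*(M,\mu,\epsilon)$, respectively.
\end{definition}

\subsection{Notations and Standard Tools}
We write $L:=\ln M$, $x^+:=\max\{x,0\}$, and $\bS_B:=\sum_{i\in B}\bX_i$. The event $\{\hat W_i=W_i\}$ is denoted by $\cC_i$. The standard normal density and tail function are $\varphi$ and $Q$, and $\phi_v$ is the density of $\cN(0,vI)$. The symbol $\preceq$ denotes the positive semidefinite order.

We use three standard results. The Gaussian Poincar\'e inequality states that $\Var f(\bZ)\le\EE\|\nabla f(\bZ)\|^2$. The Efron--Stein inequality gives $\Var f(U,V)\le\EE\Var(f|U)+\EE\Var(f|V)$ for independent $U$ and $V$ \cite{BLM13}. Finally, for $k\le n$, the singular values of an $n\times k$ standard Gaussian matrix differ from $\sqrt n$ by at most $\sqrt k+r$, except with probability at most $2e^{-r^2/2}$ \cite{DS01}.

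\section{Infeasible Payloads}\label{sec:conv}
Fano's inequality discounts the messages of the users in error, but it still counts their energy. The next theorem discounts both.

\begin{theorem}\label{thm:conv}
Let $0\le\epsilon<1$, $\mu=k/n$, and $\rho=(1-\epsilon)\mu E$. Every $(n,k,M,E,\epsilon)$-code satisfies
\[
\ln M\le C\bigl((1-\epsilon)\mu,E\bigr)+\frac{13+10/\rho}{1-\epsilon}.
\]
By continuity, the same bound holds for $\ln M^*(\mu,E,\epsilon)$.
\end{theorem}

\begin{IEEEproof}
For a set $B$ of users with $i\notin B$, define the information density
\[
\imath_i(B):=\ln\bigl(M\,\pi_{i,B}(W_i\,|\,\bZ+\bX_i+\bS_B)\bigr)\le L,
\]
where $\pi_{i,B}$ is the posterior distribution of $W_i$ given the indicated observation. Further let
\[
\bY_i:=\bZ+\bX_1+\dots+\bX_i,\qquad \bxi_i:=\EE[\bZ|\bY_i],\qquad \imath_i:=\imath_i(\{1,\dots,i-1\}).
\]
The first lemma collects some elementary properties of these quantities.

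\begin{lemma}\label{lem:basic}
For every code, the following statements hold.
\begin{enumerate}[a)]
\item If $B'\subseteq B$, then $\EE\, e^{\imath_i(B)-\imath_i(B')}=1$.
\item $\EE\bigl[\one_{\cC_i}e^{L-\imath_i(B)}\bigr]=1$.
\item For fixed $\bW$, the gradient of $\imath_i$ with respect to $\bZ$ is $\bxi_i-\bxi_{i-1}$. These $k$ vectors are uncorrelated, and $\sum_i\EE\|\bxi_i-\bxi_{i-1}\|^2\le kE/(1+\mu E)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}The proof is in Appendix~\ref{app:basic}.\end{IEEEproof}

The second lemma is a sum-capacity bound for a random subset of users, in which user $i$ is included with probability $f_i$. Its second inequality will be used in Section~\ref{sec:low}.

\begin{lemma}\label{lem:select}
Let $v>1$ and $\kappa:=\ln v-1+1/v$. For each $i$, let $f_i\in[0,1]$ be a function of $(\bZ,W_1,\dots,W_i)$. Then
\begin{align}
\frac1k\sum_i\EE\Bigl[f_i\Bigl(\imath_i-\frac{\|\bX_i\|^2}{2v}\Bigr)\Bigr]&\le\frac{\kappa}{2\mu}+\frac65+\sqrt{\frac{E}{vk}\sum_i\EE\Var(f_i|W_i)},\label{eq:selA}\\
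\frac1k\sum_i\EE\Bigl[f_i\Bigl(\imath_i-\frac{\|\bX_i\|^2+2\langle\bX_i,\bZ\rangle}{2v}\Bigr)\Bigr]&\le\frac{\kappa}{2\mu}+5+2\sqrt{\frac\kappa\mu}.\label{eq:selB}
\end{align}
\end{lemma}
\begin{IEEEproof}The proof is in Appendix~\ref{app:select}.\end{IEEEproof}

We choose $v=1+\rho$ and set $G:=L-E/(2v)$. Since $(1-\epsilon)E/v=(1-1/v)/\mu$, the theorem is equivalent to
\begin{equation}\label{eq:goal}
(1-\epsilon)G\le\frac{\kappa}{2\mu}+13+\frac{10}{\rho}.
\end{equation}
We may therefore assume that $(1-\epsilon)G>\kappa/(2\mu)$. Together with $\kappa\ge\frac12(1-1/v)^2$, this gives
\begin{equation}\label{eq:ratio}
\frac{E}{2vG}\le\frac{1-1/v}{\kappa}\le2+\frac2\rho.
\end{equation}

Define
\[
u_i(B):=\frac{\imath_i(B)-E/(2v)}{G}\le1,\qquad f_i(B):=\bigl(\EE[u_i(B)|\bW]\bigr)^+\in[0,1].
\]
Note that $f_i(B)$ depends only on the messages of the users in $B\cup\{i\}$. For $0\le\theta\le1$, let $\EE_\theta$ include an average over a uniformly chosen user $i$ and over a set $B$ that contains every other user independently with probability $\theta$. Put
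\[
m(\theta):=\EE_\theta\bigl[f_i(B)^2\bigr],\qquad \nu(\theta):=\EE_\theta\Var\bigl(f_i(B)\,\big|\,i,B,W_i\bigr).
\]
We order the users according to independent uniform labels in $[0,1]$. The predecessors of a user with label $\theta$ then form a set $B$ as above. We apply \eqref{eq:selA} to each ordering, with $f_i$ evaluated at the set of predecessors. Averaging over the labels and using Jensen's inequality, we obtain
\begin{equation}\label{eq:avg}
G\int_0^1m(\theta)\,d\theta\le\frac\kappa{2\mu}+\frac65+\sqrt{\frac Ev\int_0^1\nu(\theta)\,d\theta}.
\end{equation}

The last term could be of order $\sqrt L$. We next show that it is large only if $m$ decreases markedly with $\theta$. Variances are traded for growth along a monotone path in a similar way in the area-theorem proofs of \cite{KKMPSU17,RP24}. Let $B'\subseteq B$, and abbreviate $f=f_i(B)$ and $f'=f_i(B')$. Lemma~\ref{lem:basic}a), Jensen's inequality, and $x^+\le e^{x-1}$ give $\EE(f-f')^+\le1/(eG)$. Hence,
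\[
\EE(f'-f)^2=\EE\bigl[f'^2-f^2+2f(f-f')\bigr]\le\EE f'^2-\EE f^2+\frac1G.
\]
Now split $B$ into two parts $B'$ and $B''$ by fair coin flips. The Efron--Stein inequality, applied conditionally on $W_i$, yields
\[
\EE\Var(f|W_i)\le\EE\bigl(f-f_i(B')\bigr)^2+\EE\bigl(f-f_i(B'')\bigr)^2.
\]
It follows that $\nu(\theta)\le2\bigl(m(\theta/2)-m(\theta)+1/G\bigr)$. With
\[
\bar m:=2\int_{1/2}^1m(\theta)\,d\theta,\qquad y:=\int_0^1m(\theta)\,d\theta-\bar m+\frac1G,
\]
this integrates to $\int_0^1\nu(\theta)\,d\theta\le2y$. Substituting in \eqref{eq:avg} and maximizing over $y\ge0$, we get
\begin{equation}\label{eq:mbar}
G\bar m\le\frac\kappa{2\mu}+\frac{11}5+\sqrt{\frac{2Ey}v}-Gy\le\frac\kappa{2\mu}+\frac{11}5+\frac{E}{2vG}.
\end{equation}

It remains to compare $\bar m$ with $1-\epsilon$. For $u=u_i(B)$, we have $\one_{\cC_i}\le(u^+)^2+2(1-u)\one_{\cC_i}$. Lemma~\ref{lem:basic}b) gives $\EE[(1-u)\one_{\cC_i}]\le1/(eG)$. Since the derivative of $(u^+)^2$ is $2$-Lipschitz, we also have $\EE[(u^+)^2|\bW]\le f_i(B)^2+\Var(u|\bW)$. Thus, for every $\theta$,
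\begin{equation}\label{eq:succ}
1-\epsilon\le m(\theta)+\frac2{eG}+\frac1{G^2}\,\EE_\theta\Var\bigl(\imath_i(B)\,\big|\,i,B,\bW\bigr).
\end{equation}
By the Poincar\'e inequality and Lemma~\ref{lem:basic}c), applied to each ordering, the last expectation integrates over $[0,1]$ to at most $E/(1+\mu E)\le E/v$. Averaging \eqref{eq:succ} over $\theta\in[1/2,1]$ and using \eqref{eq:mbar} therefore gives
\[
(1-\epsilon)G\le G\bar m+\frac2e+\frac{2E}{vG}\le\frac\kappa{2\mu}+3+\frac{5E}{2vG}.
\]
In view of \eqref{eq:ratio}, this implies \eqref{eq:goal}.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{thm:conv} also applies to unsourced access \cite{Pol17} with distinct messages. Here a uniformly chosen $k$-subset of a common codebook of size $kM$ is sent, the receiver lists $k$ codewords, and $\epsilon$ is the expected fraction that it misses. By averaging, some partition of the codebook into $k$ codebooks of size $M$ has a miss fraction of at most $\epsilon$. Let $\cC_i$ be the event that the codeword of user $i$ is listed. The left-hand side of Lemma~\ref{lem:basic}b) then equals the expected number of listed words in codebook $i$. Its average over $i$ is one, which is all that the proof uses.
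\end{remark}

\section{Feasible Payloads}\label{sec:ach}
We now show that Theorem~\ref{thm:conv} is tight up to the value of its constants. The scheme silences at most a fraction $\epsilon$ of the users and gives Gaussian codebooks to the others. As in \cite{JB12,Pol17}, the analysis classifies decoding errors by the set of users affected.

\begin{theorem}\label{thm:ach}
Let $0<\epsilon<1$, $\epsilon':=\min\{\epsilon,1/2\}$, and $\rho=(1-\epsilon)\mu E$. If
\begin{equation}\label{eq:ach}
\ln M\le C\bigl((1-\epsilon)\mu,E\bigr)-\frac{30}{\epsilon'}\Bigl(1+\frac1\rho\Bigr),
\end{equation}
then $\epsilon^*(M,\mu,E)\le\epsilon$. Hence, \eqref{eq:main} holds.
\end{theorem}

\begin{IEEEproof}
Consider first $k=\lceil\mu n\rceil$ users who are all active. We draw all codeword entries independently from $\cN(0,E_n/n)$, where $E_n=(1-n^{-1/3})E$. For fixed $M$, the Chernoff bound shows that all codewords meet the energy constraint with probability tending to one. It thus suffices to bound the ensemble average of $P_e$. We let the decoder draw its estimate from the posterior of $\bW$, which is no better than maximum a posteriori decoding of each user. Let $\cU$ be the set of users in error. For a set $U$ of users, define $v_U:=1+|U|E_n/n$ and
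\begin{equation}\label{eq:psi}
\Psi(U):=|U|L+\ln\frac{\phi_{v_U}(\bZ+\bS_U)}{\phi_1(\bZ)}.
\end{equation}

\begin{lemma}\label{lem:random}
With probability tending to one as $n\to\infty$, we have
\begin{equation}\label{eq:nearmax}
\Psi(\cU)\ge\max_U\Psi(U)-2k
\end{equation}
and, uniformly in $U$, with $x=|U|/k$ and $s(x):=x(1-x)\mu E/(1+x\mu E)$,
\begin{equation}\label{eq:psibound}
\frac{\Psi(U)}k\le xL-\frac{\ln(1+x\mu E)}{2\mu}+2\sqrt{\frac{s(x)}\mu}+o(1).
\end{equation}
\end{lemma}
\begin{IEEEproof}The proof is in Appendix~\ref{app:random}.\end{IEEEproof}

We abbreviate $C(\mu)=C(\mu,E)$. This function is decreasing and convex because $C(\mu)=\frac E2\int_0^1(1+u\mu E)^{-1}du$. Let $w:=\rho/(1+\rho)$ and $b:=10/w$. We activate a density
\[
\mu':=\frac{(1-\epsilon)\mu}{1-\delta}\le\mu
\]
of users, where $\delta$ is the largest number in $(0,\epsilon']$ for which $C((1-\epsilon)\mu)-C(\mu')\le4b$. Since $3/\epsilon'\ge4+1/\epsilon'$, assumption \eqref{eq:ach} gives $C(\mu')-L\ge b/\epsilon'$.

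We apply Lemma~\ref{lem:random} with $\mu'$ in place of $\mu$. Because $\mu'E\ge\rho$,
\[
d(x):=x\bigl(C(x\mu')-C(\mu')\bigr)=\frac1{2\mu'}\int_0^{\mu'E}\frac{x(1-x)u}{(1+xu)(1+u)}\,du\ge\frac{w\,s(x)}{4\mu'}.
\]
Hence $2\sqrt{s(x)/\mu'}\le4\sqrt{d(x)/w}\le d(x)/2+8/w$. Since $\Psi(\emptyset)=0$, the fraction $x$ of active users in error satisfies, with probability tending to one,
\[
\frac{bx}{\epsilon'}+\frac{d(x)}2\le2+\frac8w+o(1)\le b.
\]
In particular, $x\le\epsilon'\le1/2$. We claim that $x\le\delta$, which is now clear if $\delta=\epsilon'$. Otherwise, let $H:=C(\mu'/2)-C(\mu')$. The choice of $\delta$ and convexity give
\[
4b=C\bigl((1-\delta)\mu'\bigr)-C(\mu')\le2\delta H,
\]
while $x\le1/2$ gives $xH\le d(x)\le2b$. So again $x\le\delta$. The fraction of all users that are decoded correctly is therefore asymptotically at least $(1-\delta)\mu'/\mu=1-\epsilon$.
\end{IEEEproof}

Theorems~\ref{thm:conv} and~\ref{thm:ach} determine the minimum energy per nat, which in units of $N_0$ equals $E^*/(2\ln M)$.

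\begin{corollary}\label{cor:energy}
Fix $0<\epsilon<1$ and the spectral efficiency $S=\mu\ln M>0$. As $M\to\infty$,
\[
\frac{E^*(M,S/\ln M,\epsilon)}{2\ln M}=\frac{e^{2(1-\epsilon)S}-1}{2(1-\epsilon)S}+O\Bigl(\frac1{\ln M}\Bigr).
\]
\end{corollary}
\begin{IEEEproof}
For $E=2\eta L$, we have $\rho=2(1-\epsilon)S\eta$ and $C((1-\epsilon)\mu,E)=L\ln(1+\rho)/(2(1-\epsilon)S)$. The latter equals $L$ when $\eta$ is the stated limit. Moving $\eta$ up or down by a sufficiently large multiple of $1/L$ changes it by more than the gaps in the two theorems.
\end{IEEEproof}

In comparison, \eqref{eq:fano} yields only $1-\epsilon$ times this limit.

\section{Cost of Interference at Low Densities}\label{sec:low}
The gap in \eqref{eq:main} grows when $\mu E$ is small, which is the region of the plateau. Let $E_1(M,\epsilon)$ denote the minimum energy of a single user with unlimited blocklength. We first determine when many users can do equally well.

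\begin{theorem}\label{thm:crit}
Let $M\ge2$ and $0<\epsilon<1-1/M$. Then $E^*(M,\mu,\epsilon)=E_1(M,\epsilon)$ if, and only if, $\mu\le1/(M-1)$. In words, interference is entirely free only at densities where time division already avoids it.
\end{theorem}

\begin{IEEEproof}
We use the following result \cite[Cor.~2.8]{Mul26}, \cite[Thm.~3(b)]{SYXI26}. Among all single-user codebooks with $M$ codewords of energy at most $E>0$, in any dimension, the probability of error is minimized exactly by the regular simplices
\[
\|\bx(w)\|^2=E,\qquad\langle\bx(w),\bx(w')\rangle=-\frac E{M-1}\quad(w\ne w').
\]
The minimum is continuous and strictly decreasing in $E$. Since interference cannot lower a user's probability of error, $E^*\ge E_1$. A simplex occupies $M-1$ dimensions, so time division gives equality for $\mu\le1/(M-1)$.

Conversely, suppose that $E^*=E_1$. Then there is a sequence of codes with $k\ge\mu n$, $E\to E_1$, and $\limsup P_e\le\epsilon$. Every user has a probability of error of at least $\epsilon-o(1)$. Hence, there is a set $\mathcal G$ of $k(1-o(1))$ users whose probabilities of error tend to $\epsilon$ uniformly. Define
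\[
\bb_i(w):=\EE[\bxi_i|W_i=w],\qquad K_i:=\Cov(\bZ-\bxi_i)\preceq I.
\]

\begin{lemma}\label{lem:rigid}
Uniformly over $i\in\mathcal G$, the Gram matrix of the codebook of user $i$ tends to that of the simplex of energy $E_1$. Moreover, there is a constant $\beta>0$ such that, uniformly over $i\in\mathcal G$ and $w$,
\[
\bx_i(w)^TK_{i-1}\bx_i(w)\to0\qquad\text{and}\qquad\|\bb_i(w)-\beta\bx_i(w)\|\to0.
\]
\end{lemma}
\begin{IEEEproof}The proof is in Appendix~\ref{app:rigid}.\end{IEEEproof}

Let $R_i:=\frac1M\sum_w\bb_i(w)\bb_i(w)^T$. Since $\bxi_{i-1}$ has mean zero and is independent of $W_i$, we have $\bb_i(W_i)=\EE[\bxi_i-\bxi_{i-1}|W_i]$ and thus $R_i\preceq\Cov(\bxi_i-\bxi_{i-1})$. By Lemma~\ref{lem:basic}c) and $\bxi_0=\bZ$, this implies $\sum_{j<i}R_j\preceq K_{i-1}$. Lemma~\ref{lem:rigid} shows that, uniformly over $\mathcal G$,
\[
\tr R_i\to\beta^2E_1,\qquad\tr R_i^2\to\frac{\beta^4E_1^2}{M-1},\qquad\tr(R_iK_{i-1})\to0.
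\]
The $n\times n$ matrix $R:=\sum_{i\in\mathcal G}R_i$ therefore satisfies $\tr R=k(\beta^2E_1+o(1))$ and
\[
\tr R^2\le\sum_{i\in\mathcal G}\bigl(\tr R_i^2+2\tr(R_iK_{i-1})\bigr)=k\Bigl(\frac{\beta^4E_1^2}{M-1}+o(1)\Bigr).
\]
Now $(\tr R)^2\le n\tr R^2$ gives $k(M-1)\le n(1+o(1))$, so $\mu\le1/(M-1)$.
\end{IEEEproof}

The density $1/(M-1)$ is exponentially small in the payload, whereas the observed plateau extends much further. To describe it, we fix $t\in\mathbb R$ and $\sigma>0$ and let
\begin{equation}\label{eq:scale}
a:=\sqrt{2\ln M},\qquad E=(a+t)^2,\qquad\mu=\frac{2\sigma}{a^3}.
\end{equation}
With this energy, the probability of error of a single user tends to $Q(t)$ as $M\to\infty$ \cite{PPV11}.

\begin{theorem}\label{thm:plateau}
Let $\epsilon_-$ and $\epsilon_+$ be the limit inferior and limit superior of $\epsilon^*(M,\mu,E)$ as $M\to\infty$ under \eqref{eq:scale}. Then:
\begin{enumerate}[1)]
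\item $\displaystyle\int_0^{\epsilon_-}\frac{dx}{Q(t-\sigma x)}\ge1$.
\item $\displaystyle(1-\epsilon_-)t+\varphi\bigl(Q^{-1}(\epsilon_-)\bigr)\ge\frac\sigma2(1-\epsilon_-)^2$.
\item If $\sigma<2t$, then $\epsilon_+\le x_*$, where $x_*$ is the unique solution of $x=Q(t-\sigma x)$ in $(0,1/2)$.
\end{enumerate}
In particular, for $t>0$ and $\sigma\to0$,
\begin{equation}\label{eq:slope}
\tfrac12\sigma Q(t)\varphi(t)+O(\sigma^2)\le\epsilon_--Q(t)\le\epsilon_+-Q(t)\le\sigma Q(t)\varphi(t)+O(\sigma^2).
\end{equation}
\end{theorem}

Part 1) shows that the plateau has a positive slope. Part 2) shows that, at a fixed probability of error, $t$ must grow linearly in $\sigma$, so the plateau ends on the scale \eqref{eq:scale}. The fixed point in Part 3) is the large-payload form of the known replica and state-evolution equations for random codes \cite{ZPT19,Mue21,HRV22}. We include a short proof for comparison.

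\begin{IEEEproof}
For Parts 1) and 2), take codes with $k\ge\mu n$, $M\to\infty$, and $P_e\to\epsilon_-$. Choose a user $i$ uniformly at random, and let $\EE$ and $\Pr$ include this choice. Let $\be_i(w)$ be a unit vector with $\bx_i(w)=\|\bx_i(w)\|\,\be_i(w)$, and put
\[
g:=\langle\be_i(W_i),\bZ\rangle,\qquad h:=L-\imath_i\ge0.
\]
By Lemma~\ref{lem:basic}b) and Markov's inequality,
\begin{equation}\label{eq:smallh}
\Pr\bigl(\cC_i\cap\{h>\sqrt a\}\bigr)\le e^{-\sqrt a}.
\end{equation}
Fix $\lambda,T>0$ and let $v=1+2\lambda/a$, so that $\kappa/(2\mu)=a\lambda^2/(2\sigma)+O(1)$. For $|g|\le T$ and large $a$,
\[
\frac{\|\bX_i\|^2+2\langle\bX_i,\bZ\rangle}{2v}\le\frac{E+2\sqrt E\,g}{2v}=L+a(t+g-\lambda)+O(1).
\]
We apply \eqref{eq:selB}, whose right-hand side decreases with the density, and let $f_i$ indicate that the term it multiplies is positive. After division by $a$, this gives
\begin{equation}\label{eq:star}
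\EE\Bigl[\one\{|g|\le T\}\Bigl(\lambda-t-g-\frac ha\Bigr)^+\Bigr]\le\frac{\lambda^2}{2\sigma}+o(1).
\end{equation}

Restricting \eqref{eq:star} to $\cC_i$, using \eqref{eq:smallh}, and letting $T\to\infty$, we find that $\limsup\EE[\one_{\cC_i}(\lambda-t-g)]\le\lambda^2/(2\sigma)$. Since $g$ is standard normal, $\EE[g\one_{\cC_i}]\le\varphi(Q^{-1}(P_e))$. Part 2) is trivial if $\epsilon_-=1$, and otherwise it follows by choosing $\lambda=\sigma(1-\epsilon_-)$.

For Part 1), we show that the interference acts like a random reduction $c$ of the margin $t$ that is independent of $g$.

\begin{lemma}\label{lem:shift}
There is a random variable $c\in[0,\infty]$ such that $\EE\,Q(t-c)\le\epsilon_-$ and
\begin{equation}\label{eq:shift}
\EE\bigl[Q(t-c)(\lambda-c)^+\bigr]\le\frac{\lambda^2}{2\sigma}\qquad\text{for all }\lambda>0.
\end{equation}
\end{lemma}
\begin{IEEEproof}The proof is in Appendix~\ref{app:shift}.\end{IEEEproof}

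Let $\tau$ be the law of $c$ weighted by $Q(t-c)$, and let $x_0\le\epsilon_-$ be its total mass. Let $\tau_0$ have density $1/\sigma$ on $[0,\sigma x_0]$. Then
\[
\int(\lambda-c)^+\,d\tau(c)\le\int(\lambda-c)^+\,d\tau_0(c)\qquad\text{for all }\lambda>0.
\]
For $\lambda\le\sigma x_0$, this is \eqref{eq:shift}. Beyond that point, the right-hand side has slope $x_0$ and the left-hand side has slope at most $x_0$. The function $\chi(c):=1/Q(t-c)$ decreases to one and is convex because $Q$ is log-concave. Thus $\chi(c)=1+\int_0^\infty(\lambda-c)^+\chi''(\lambda)\,d\lambda$ with $\chi''\ge0$, and
\[
1=\int\chi\,d\tau\le\int\chi\,d\tau_0=\int_0^{x_0}\frac{dx}{Q(t-\sigma x)}.
\]
This proves Part 1).

For Part 3), we use the ensemble of Lemma~\ref{lem:random} and write \eqref{eq:psi} as
\[
\Psi(U)=|U|L-\frac n2\ln v_U+\frac{(v_U-1)\|\bZ\|^2-\|\bS_U\|^2}{2v_U}-\frac{\langle\bZ,\bS_U\rangle}{v_U}.
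\]
Fix a large $M$ and let $n\to\infty$. The following estimates hold uniformly in $U$ with probability tending to one. First, $(v_U-1)\|\bZ\|^2=|U|E+o(n)$. Second, the bound on singular values shows that $\|\bS_U\|^2$ differs from $|U|E$ by at most $3kE\sqrt\mu+o(n)=k\,O(\sqrt a)$. Moreover, $\langle\bZ,\bX_i\rangle=\|\bZ\|\sqrt{E_n/n}\,g_i$ with independent standard normal variables $g_i$. Expanding the logarithm, we obtain with $x=|U|/k$
\[
\frac{\Psi(U)}{ka}=\frac\sigma2x^2-tx-\frac1k\sum_{i\in U}g_i+O(a^{-1/2}).
\]
By the law of large numbers, the maximum of $-\frac1k\sum_{i\in U}g_i$ over $|U|=xk$ tends to $\varphi(Q^{-1}(x))$, uniformly in $x$. So \eqref{eq:nearmax} shows that $|\cU|/k$ maximizes
\[
F(x):=\varphi\bigl(Q^{-1}(x)\bigr)-tx+\frac\sigma2x^2
\]
over $[0,1]$ up to $O(a^{-1/2})$. For $x<1/2$, we have $F(x)-F(1-x)=(1-2x)(t-\sigma/2)>0$. On $(0,1/2]$, the derivative $F'(x)=Q^{-1}(x)-t+\sigma x$ is convex, positive near zero, and negative at $1/2$. It has thus exactly one zero $x_*$ there, and $x_*$ is the unique maximizer of $F$. Letting $M\to\infty$ proves Part 3). Expanding Parts 1) and 3) in $\sigma$ gives \eqref{eq:slope}.
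\end{IEEEproof}

\appendices

\section{Proof of Lemma~\ref{lem:basic}}\label{app:basic}
For a), condition on $\bZ+\bX_i+\bS_{B'}$ and on the messages of the users outside $B'\cup\{i\}$. Then $W_i$ has the strictly positive law $\pi_{i,B'}$, and $\pi_{i,B}$ is a fixed probability vector. The conditional expectation of $\pi_{i,B}(W_i)/\pi_{i,B'}(W_i)$ is therefore one. The same argument proves b), with $B$ in place of $B'$ and the point mass at $\hat W_i$ in the numerator.

For c), let $p_i$ be the density of $\bY_i$. We have $\imath_i=\ln p_{i-1}(\bY_{i-1})-\ln p_i(\bY_i)$ and $-\nabla\ln p_i(\by)=\EE[\bZ|\bY_i=\by]$, which gives the gradient. Furthermore, $\bxi_i=\EE[\bZ|\bY_i,W_{i+1},\dots,W_k]$, and these $\sigma$-fields decrease with $i$. The differences $\bxi_i-\bxi_{i-1}$ are thus uncorrelated, and their second moments add up to
\[
\EE\|\bZ-\bxi_k\|^2\le\EE\Bigl\|\bZ-\frac{\bY-\EE\bY}{1+\mu E}\Bigr\|^2\le\frac{n\mu^2E^2+kE}{(1+\mu E)^2}=\frac{kE}{1+\mu E}.
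\]

\section{Proof of Lemma~\ref{lem:select}}\label{app:select}
\subsection{Change of measure}
As in the meta-converse \cite{PPV10}, we introduce an auxiliary output density $q$. For every fixed set $A$ of users,
\begin{equation}\label{eq:ident}
\EE\biggl[\frac{q(\bZ+\bS_A)}{\phi_1(\bZ)}\prod_{i\in A}e^{\imath_i}\biggr]=1.
\end{equation}
Indeed, if $\pi_i$ denotes the posterior of $W_i$ given $\bY_i$, then the left-hand side equals
\[
M^{|A|-k}\sum_{\bw}\int q\Bigl(\by-\sum_{j\notin A}\bx_j(w_j)\Bigr)\prod_{i\in A}\pi_i\Bigl(w_i\,\Big|\,\by-\sum_{j>i}\bx_j(w_j)\Bigr)d\by.
\]
Summing over $w_i$, $i\in A$, in increasing order of $i$ removes the factors $\pi_i$ one by one, and what remains equals one.

Now let $A=\{i:V_i\le f_i\}$, where the $V_i$ are uniform on $[0,1]$ and independent of each other and of $(\bZ,\bW)$. For this random set, the left-hand side of \eqref{eq:ident} is at most $2^k$. Taking for $q$ the density of $\cN({\bf m},K)$, we obtain from Jensen's inequality
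\begin{equation}\label{eq:jensen}
\sum_i\EE[f_i\imath_i]\le k\ln2-\frac n2+\frac12\ln\det K+\frac12\EE\bigl[(\bZ+\bS_A-{\bf m})^TK^{-1}(\bZ+\bS_A-{\bf m})\bigr].
\end{equation}

\subsection{The selected sum}
Let $f_i^w$ denote $f_i$ with $W_i$ replaced by $w$. We choose ${\bf m}=\EE\bS_A$ and decompose $\bS_A-{\bf m}=\bN+\bD$, where
\[
\bN:=\sum_i\Bigl(\one\{i\in A\}\bX_i-\frac1M\sum_wf_i^w\bx_i(w)\Bigr),\qquad\bD:=\frac1M\sum_{i,w}\bigl(f_i^w-\EE f_i^w\bigr)\bx_i(w).
\]
The summands of $\bN$ are martingale differences with respect to $(\bZ,W_1,V_1,\dots,W_i,V_i)$. Hence $\bN$ has mean zero, is uncorrelated with $\bZ$, and satisfies
\[
\Cov(\bN)\preceq\Sigma:=\sum_i\EE\bigl[f_i\bX_i\bX_i^T\bigr]=\frac1M\sum_{i,w}(\EE f_i^w)\,\bx_i(w)\bx_i(w)^T.
\]
For any random vector $\bu$, the Cauchy--Schwarz inequality and $\Var f_i^w\le\EE f_i^w$ give
\begin{equation}\label{eq:cs}
\EE\langle\bu,\bD\rangle\le\frac1M\sum_{i,w}\sqrt{\Var(f_i^w)\,\EE\langle\bu,\bx_i(w)\rangle^2}\le\sqrt{k\,\EE[\bu^T\Sigma\bu]}.
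\end{equation}

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\Sigma$. We choose $K$ to have the same eigenvectors and the eigenvalues $c_j:=\max\{1+\lambda_j,v\}$. Since $\Sigma\preceq K$, taking $\bu=K^{-1}\bD$ in \eqref{eq:cs} yields $\EE[\bD^TK^{-1}\bD]\le k$. Put $r_j:=c_j/v\ge1$ and $\psi_j:=r_j-1-\ln r_j\ge0$. In both cases of the maximum,
\[
\ln c_j+\frac{1+\lambda_j}{c_j}-1=\kappa+\frac{\lambda_j}v-\psi_j.
\]
Expanding the quadratic form in \eqref{eq:jensen} and using $\tr\Sigma=\sum_i\EE[f_i\|\bX_i\|^2]$, we arrive at
\begin{equation}\label{eq:core}
\sum_i\EE\Bigl[f_i\Bigl(\imath_i-\frac{\|\bX_i\|^2}{2v}\Bigr)\Bigr]\le\frac{n\kappa}2+k\Bigl(\ln2+\frac12\Bigr)-\frac12\sum_j\psi_j+\EE\bigl\langle K^{-1}(\bZ+\bN),\bD\bigr\rangle.
\end{equation}

\subsection{The two bounds}
For $\bu=K^{-1}(\bZ+\bN)$, we have $\EE[\bu\bu^T]\preceq K^{-1}\preceq I/v$. By the first inequality in \eqref{eq:cs}, the last term of \eqref{eq:core} is at most
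\[
\sqrt{\frac Ev}\,\frac1M\sum_{i,w}\sqrt{\Var f_i^w}\le\sqrt{\frac{kE}v\sum_i\EE\Var(f_i|W_i)}.
\]
Since $\ln2+1/2\le6/5$, this gives \eqref{eq:selA}.

For \eqref{eq:selB}, note that $\EE\langle\bZ,\bD\rangle=\sum_i\EE[f_i\langle\bX_i,\bZ\rangle]$. Subtracting $1/v$ times this quantity from both sides of \eqref{eq:core} turns the last term into $\EE\langle\bu,\bD\rangle$ with $\bu=(K^{-1}-I/v)\bZ+K^{-1}\bN$. Here
\[
\EE[\bu^T\Sigma\bu]\le\sum_j\biggl(\lambda_j\Bigl(\frac1v-\frac1{c_j}\Bigr)^2+\frac{\lambda_j^2}{c_j^2}\biggr).
\]
We have $\lambda_j\le c_j-1$, $r_j(1-1/r_j)^2\le2\psi_j$, and $(1-1/v)^2\le2\kappa$. The first term in the sum is therefore at most $2\psi_j$, and the second is at most
\[
(1-1/c_j)^2\le2(1-1/v)^2+2(1-1/r_j)^2\le4\kappa+4\psi_j.
\]
By \eqref{eq:cs},
\[
\EE\langle\bu,\bD\rangle\le\sqrt{4kn\kappa+6k\sum\nolimits_j\psi_j}\le2\sqrt{kn\kappa}+3k+\frac12\sum_j\psi_j.
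\]
The terms in $\psi_j$ cancel those in \eqref{eq:core}, and \eqref{eq:selB} follows.

\section{Proof of Lemma~\ref{lem:random}}\label{app:random}
Let $\Lambda(U)$ be the sum of $\phi_1\bigl(\bY-\sum_i\bx_i(w_i)\bigr)/\phi_1(\bZ)$ over all $\bw$ that differ from $\bW$ exactly on $U$, and let $\Lambda:=\sum_U\Lambda(U)$. The decoder produces $\cU=U$ with probability $\Lambda(U)/\Lambda$. Averaging over the codewords that were not sent gives $\EE[\Lambda(U)e^{-\Psi(U)}]\le1$. Therefore
\[
\EE\bigl[\Lambda e^{-\Psi(\cU)}\bigr]\le2^k.
\]
Next, let $p_U$ be the density of $\bZ+\bS_U$ given the codebooks. Then $\Lambda\ge\sum_{U'\subseteq U}\Lambda(U')=M^{|U|}p_U(\bZ+\bS_U)/\phi_1(\bZ)$, so $\EE[e^{\Psi(U)}/\Lambda]\le1$. Therefore
\[
\EE\bigl[e^{\max_U\Psi(U)}/\Lambda\bigr]\le2^k.
\]
By Markov's inequality, \eqref{eq:nearmax} fails with probability at most $2(2/e)^k$.

For \eqref{eq:psibound}, let $\mathsf X$ be the $n\times k$ matrix of transmitted codewords. We write the indicator vector of $U$ as $x$ times the all-one vector plus an orthogonal vector of squared norm $kx(1-x)$. Let $\Gamma$ be the restriction of $\sqrt{n/E_n}\,\mathsf X$ to the orthogonal complement of the all-one vector. This is an $n\times(k-1)$ standard Gaussian matrix that is independent of $(\bZ,\sum_i\bX_i)$. We obtain
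\[
\frac{\bZ+\bS_U}{\sqrt{v_U}}=\sqrt{1-s}\,\bg_x+\sqrt s\,\Gamma\be,
\]
where $s=s(x)+o(1)$, $\be$ is a unit vector, and $\bg_x\sim\cN(0,I)$ is the normalized version of $\bZ+x\sum_i\bX_i$. Since $x$ takes only $k+1$ values, chi-square tail bounds and the bound on singular values show that, with probability tending to one and uniformly in $x$ and $\be$,
\[
\|\bg_x\|^2=n+o(n),\qquad\|\Gamma^T\bg_x\|\le\sqrt{nk}+o(n),\qquad\|\Gamma\be\|^2\ge n-2\sqrt{nk}-o(n).
\]
(The last bound is trivial if $k>n$.) Expanding the square gives $\|\bZ+\bS_U\|^2/v_U\ge n-4\sqrt{snk}-o(n)$. Inserting this and $\|\bZ\|^2=n+o(n)$ in \eqref{eq:psi} yields \eqref{eq:psibound}.

\section{Proof of Lemma~\ref{lem:rigid}}\label{app:rigid}
It suffices to prove the claims for an arbitrary choice of one user $i\in\mathcal G$ from each code. We write $\bx(w)=\bx_i(w)$ and ${\bf V}:=\bX_i+\bZ$. The minimum probability of error given ${\bf V}$ is a continuous function of the Gram matrix, and it tends to $\epsilon$. By compactness and the uniqueness of the optimal codebook, the Gram matrix tends to that of the simplex. In particular, $\|\sum_w\bx(w)\|\to0$.

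Let $\zeta(\by)\in\mathbb R^M$ have the entries $\langle\bx(w),\by\rangle-\|\bx(w)\|^2/2$. The posterior $\pi^0(w|{\bf V})$ is proportional to $e^{\zeta_w({\bf V})}$, and the optimal decision $\mathsf d_0({\bf V})$ is the index of its largest entry. Since $\bY$ can be simulated from $\bY_i$, there is also a decision $\mathsf d(\bY_i)$ whose probability of error tends to $\epsilon$. As $W_i-{\bf V}-\bY_i$ is a Markov chain,
\[
\EE\bigl[\pi^0(\mathsf d_0({\bf V})|{\bf V})-\pi^0(\mathsf d(\bY_i)|{\bf V})\bigr]\to0.
\]
Under the limiting law of $\zeta({\bf V})$, ties have probability zero. Hence $\Pr\{\mathsf d(\bY_i)\ne\mathsf d_0({\bf V})\}\to0$.

Let $\bu$ be a linear combination of the codewords with fixed coefficients. Replacing $\bZ$ by $\bZ+\bu$ changes the measure by a likelihood ratio whose second moment $e^{\|\bu\|^2}$ is bounded. Thus also $\Pr\{\mathsf d(\bY_i+\bu)\ne\mathsf d_0({\bf V}+\bu)\}\to0$. If ${\bf V}'$ is a conditionally independent copy of ${\bf V}$ given $\bY_i$, it follows that
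\[
\Pr\{\mathsf d_0({\bf V}+\bu)\ne\mathsf d_0({\bf V}'+\bu)\}\to0.
\]
Let $(\zeta,\zeta')$ be a subsequential limit in law of $(\zeta({\bf V}),\zeta({\bf V}'))$. The range of the limiting Gram matrix consists of all vectors whose entries sum to zero. So, almost surely, $\zeta+z$ and $\zeta'+z$ have their largest entry in the same position for every rational $z\in\mathbb R^M$. Taking $z$ close to $-(\zeta+\zeta')/2$ shows that all entries of $\zeta-\zeta'$ are equal. They also sum to zero, so $\zeta=\zeta'$. By uniform integrability,
\begin{equation}\label{eq:condvar}
\EE\Var\bigl(\zeta_w({\bf V})\,\big|\,\bY_i\bigr)\to0,\qquad\EE\Var\bigl(\pi^0(w|{\bf V})\,\big|\,\bY_i\bigr)\to0.
\end{equation}

Conditioning in addition on $W_i$ can only decrease the first quantity, and it turns it into $\bx(w)^TK_{i-1}\bx(w)$. This proves the first limit. For the second, the posterior given $\bY_i$ is $\pi_i(w|\bY_i)=\EE[\pi^0(w|{\bf V})|\bY_i]$, and $\bb_i(w)=M\,\EE[\bZ\,\pi_i(w|\bY_i)]$. Since $\|\EE[\bZ F]\|^2\le\EE F^2$ for every random variable $F$, \eqref{eq:condvar} shows that $\bb_i(w)$ is within $o(1)$ of
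\[
M\,\EE\bigl[\bZ\,\pi^0(w|{\bf V})\bigr]=M\sum_{w'\ne w}\EE\bigl[\pi^0(w|{\bf V})\pi^0(w'|{\bf V})\bigr]\bigl(\bx(w)-\bx(w')\bigr),
\]
where we used Gaussian integration by parts. By the symmetry of the simplex, all expectations on the right-hand side tend to the same $\gamma>0$, which depends only on $M$ and $E_1$. The second limit thus holds with $\beta=M^2\gamma$.

\section{Proof of Lemma~\ref{lem:shift}}\label{app:shift}
Fix $T>|t|$, let $\be=\be_i(W_i)$, and write $\bZ=g\be+\bZ_\perp$. Then $g$ is independent of $(i,\bW,\bZ_\perp)$. For fixed values of the latter, we regard $h$ as a smooth function $h(g)$. By Lemma~\ref{lem:basic}c),
\[
-h'(g)=\langle\be,\bxi_i-\bxi_{i-1}\rangle\le\EE\Bigl[\max_w\langle\be_i(w),\bZ\rangle\,\Big|\,i,\bY_i\Bigr]+|\langle\be,\bxi_{i-1}\rangle|.
\]
The union bound gives $\EE(\max_w\langle\be_i(w),\bZ\rangle-a)^+\le M\varphi(a)\le1$. Given $i$, the vector $\be$ is independent of $\bxi_{i-1}$, so $\EE|\langle\be,\bxi_{i-1}\rangle|\le1$. Hence $\EE(-h'(g)-a)^+\le2$, and
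\[
J:=\int_{-T}^T\bigl(-h'(r)-a\bigr)^+dr\qquad\text{satisfies}\qquad\EE J\le\frac2{\varphi(T)}.
\]

Let $c$ be the smallest number in $[0,T+t]$ with $h(c-t)\le\sqrt a$, and let $c=\infty$ if there is none. By construction, $c$ is independent of $g$. If $c<\infty$ and $-T\le g\le c-t$, then $h(g)\le\sqrt a+a(c-t-g)+J$, that is,
\[
\lambda-t-g-\frac{h(g)}a\ge\lambda-c-\frac{\sqrt a+J}a.
\]
Given $c$, this range of $g$ has probability $Q(t-c)-Q(T)$. So \eqref{eq:star} implies
\begin{equation}\label{eq:e1}
\EE\bigl[Q(t-c)(\lambda-c)^+\bigr]\le\frac{\lambda^2}{2\sigma}+\lambda Q(T)+o(1).
\end{equation}

We next show that correct decoding is unlikely when $|g|\le T$ and $g<c-t$. If in addition $g\ge-t$, then $h(g)>\sqrt a$ by the definition of $c$, and \eqref{eq:smallh} applies. For $g<-t$, \eqref{eq:smallh} and \eqref{eq:star} give
\[
\lambda\Pr\bigl(\cC_i\cap\{-T\le g<-t\}\bigr)\le\frac{\lambda^2}{2\sigma}+o(1).
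\]
As $\lambda>0$ is arbitrary, this probability also tends to zero. Consequently,
\begin{equation}\label{eq:e2}
P_e\ge\EE\,Q(t-c)-2Q(T)-o(1).
\end{equation}
The functions of $c$ in \eqref{eq:e1} and \eqref{eq:e2} are continuous on the compact space $[0,\infty]$. Taking subsequential limits of the law of $c$, first as $M\to\infty$ and then as $T\to\infty$, proves the lemma.

\begin{thebibliography}{99}
\bibitem{Verdu90} S.~Verd\'u, ``On channel capacity per unit cost,'' \emph{IEEE Trans. Inf. Theory}, vol.~36, no.~5, 1990.
\bibitem{CCG17} X.~Chen, T.-Y.~Chen, and D.~Guo, ``Capacity of Gaussian many-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~6, 2017.
\bibitem{RK19} J.~Ravi and T.~Koch, ``Capacity per unit-energy of Gaussian many-access channels,'' in \emph{Proc. IEEE ISIT}, 2019, arXiv:1904.11742.
\bibitem{RK22} J.~Ravi and T.~Koch, ``Scaling laws for Gaussian random many-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~4, 2022, arXiv:2012.10350.
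\bibitem{Pol17} Y.~Polyanskiy, ``A perspective on massive random-access,'' in \emph{Proc. IEEE ISIT}, 2017.
\bibitem{ZPT19} I.~Zadik, Y.~Polyanskiy, and C.~Thrampoulidis, ``Improved bounds on Gaussian MAC and sparse regression via Gaussian inequalities,'' in \emph{Proc. IEEE ISIT}, 2019.
\bibitem{HRV22} K.~Hsieh, C.~Rush, and R.~Venkataramanan, ``Near-optimal coding for many-user multiple access channels,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol.~3, no.~1, 2022, arXiv:2102.04730.
\bibitem{Kow22} S.~S.~Kowshik, ``Improved bounds for the many-user MAC,'' in \emph{Proc. IEEE ISIT}, 2022, arXiv:2201.00866.
\bibitem{PPV11} Y.~Polyanskiy, H.~V.~Poor, and S.~Verd\'u, ``Minimum energy to send $k$ bits through the Gaussian channel with and without feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, 2011.
\bibitem{KP21} S.~S.~Kowshik and Y.~Polyanskiy, ``Fundamental limits of many-user MAC with finite payloads and fading,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~9, 2021, arXiv:1901.06732.
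\bibitem{Mul26} A.~Mulgund, ``Stochastic domination of Gaussian maxima: A resolution of the weak simplex conjecture,'' arXiv:2607.14087, 2026.
\bibitem{SYXI26} M.~Su, K.~Yang, H.~Xu, and C.-L.~I, ``The equality cases of the weak simplex conjecture,'' arXiv:2608.19093, 2026.
\bibitem{RG13} G.~Reeves and M.~Gastpar, ``Approximate sparsity pattern recovery: Information-theoretic lower bounds,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~6, 2013.
\bibitem{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{DS01} K.~R.~Davidson and S.~J.~Szarek, ``Local operator theory, random matrices and Banach spaces,'' in \emph{Handbook of the Geometry of Banach Spaces}, vol.~1. North-Holland, 2001.
\bibitem{KKMPSU17} S.~Kudekar, S.~Kumar, M.~Mondelli, H.~D.~Pfister, E.~\c{S}a\c{s}o\u{g}lu, and R.~Urbanke, ``Reed--Muller codes achieve capacity on erasure channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~7, 2017.
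\bibitem{RP24} G.~Reeves and H.~D.~Pfister, ``Reed--Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, no.~2, 2024.
\bibitem{JB12} A.~Joseph and A.~R.~Barron, ``Least squares superposition codes of moderate dictionary size are reliable at rates up to capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~5, 2012.
\bibitem{Mue21} R.~R.~M\"uller, ``Soft interference cancellation for random coding in massive Gaussian multiple-access,'' \emph{Entropy}, vol.~23, no.~5, 2021, arXiv:2005.03364.
\bibitem{PPV10} Y.~Polyanskiy, H.~V.~Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, 2010.
\end{thebibliography}

\end{document}
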